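# The dynamic topological logic of the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the modal logic of all continuous maps $f:\mathbb R\to\mathbb R$. With the operator "next" and either the closure or the Cantor derivative, this logic is decidable and TOWER-complete, and it has no axiomatization in finitely many variables. With "henceforth" added, it is not recursively enumerable.

## 1. Introduction

A *model on* $\mathbb R$ consists of a continuous map $f:\mathbb R\to\mathbb R$ and an arbitrary subset $\|p\|\subseteq\mathbb R$ for each variable $p$. Boolean connectives have their usual meaning, and
$$\|\langle d\rangle\varphi\|=d\|\varphi\|,\qquad \|\bigcirc\varphi\|=f^{-1}\|\varphi\|,\qquad \|\blacksquare\varphi\|=\bigcap_{n\ge0}f^{-n}\|\varphi\|,$$
where $dX$ is the set of limit points of $X$. Closure and interior are $\Diamond\varphi=\varphi\vee\langle d\rangle\varphi$ and $\Box=\neg\Diamond\neg$. We consider the formulas valid in all models on $\mathbb R$, in three languages:

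- $\mathsf L_c(\mathbb R)$, with $\Diamond,\bigcirc$;
- $\mathsf L_d(\mathbb R)$, with $\langle d\rangle,\bigcirc$;
- $\mathsf{DTL}(\mathbb R)$, with $\Diamond,\bigcirc,\blacksquare$.

### Previous results

Artemov, Davoren and Nerode [1] showed that the $\Diamond,\bigcirc$-logic of all spaces is the finitely axiomatized, decidable system S4C. It is also the logic of Cantor space [14], of the class of all Euclidean spaces [20], and of the plane [3].

The line is the exception. Kremer and Mints [11] and Slavnov [19] showed that S4C is incomplete for $\mathbb R$, and Nogin and Nogin [16] found further valid principles. Axiomatizing $\mathsf L_c(\mathbb R)$ has remained a problem since. To my knowledge, this logic was not even known to be recursively enumerable.

Fernández-Duque and Montacute axiomatized the $\langle d\rangle,\bigcirc$-logics of all spaces, $T_D$ spaces and scattered spaces [6], and then those of metric spaces, the rationals and Cantor space [8]. In [6] they ask for the corresponding logics of Euclidean spaces.

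With $\blacksquare$, the logic of continuous maps on all spaces is undecidable [9] and not finitely axiomatizable [5], but it is recursively enumerable [4]. For scattered and Alexandrov spaces, see [7, 23]. Failure of recursive enumerability was known when $f$ is required to be a homeomorphism [10].

### New results

**Theorem A.** *$\mathsf L_c(\mathbb R)$ and $\mathsf L_d(\mathbb R)$ are decidable. Both are TOWER-complete; in particular, neither is decidable in elementary time.*

TOWER is the class of problems solvable in time bounded by a tower of exponentials of elementary height. Completeness is under elementary reductions [18].

**Theorem B.** *Neither $\mathsf L_c(\mathbb R)$ nor $\mathsf L_d(\mathbb R)$ can be axiomatized, using modus ponens, substitution and necessitation, by axioms with a bounded number of variables. In particular, neither is finitely axiomatizable.*

**Theorem C.** *$\mathsf{DTL}(\mathbb R)$ is not recursively enumerable. This holds already for formulas in which $\blacksquare$ is not in the scope of a spatial operator.*

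Thus the logic of the line has a recursive but no finite axiomatization without $\blacksquare$, and no recursive axiomatization with it. In contrast, the fragment in Theorem C is recursively enumerable over the plane [3, 9]. Theorems A and B address the question of [6] in dimension one. Its higher-dimensional cases are not treated here.

The proofs view a continuous map between coloured intervals as a run of a two-way automaton. For decidability, we eliminate these maps one at a time using games on Rabin's tree coding of the line [17]. For the lower bounds, we force each map to sweep repeatedly over the next interval and check a computation written there. This is modelled on the complexity of iterated two-way transducers on finite words [2].

## 2. Reduction to tame colourings

Fix a formula $\varphi$ in $\langle d\rangle,\bigcirc$ of $\bigcirc$-depth at most $n$. Put $\varphi'=\varphi\wedge\bigcirc^n\neg e$, where $e$ is a new variable.

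For $i\le n$, let $\Sigma_i$ consist of the subformulas of $\varphi'$ of $\bigcirc$-depth at most $n-i$. Let $A_i$ be the set of subsets of $\Sigma_i$ that respect the Boolean connectives. For $a\in A_i$ and $b\in A_{i+1}$, write $a\,S_i\,b$ if
$$\bigcirc\psi\in a\iff\psi\in b\qquad\text{for all }\bigcirc\psi\in\Sigma_i.$$

A colouring $c:[0,1]\to A_i$ is *correct* if:

- $\{x:\langle d\rangle\psi\in c(x)\}=d\{x:\psi\in c(x)\}$ for all $\langle d\rangle\psi\in\Sigma_i$;
- when $i=0$, some $c(x)$ contains $\varphi'$;
- when $i=n$, both $c(0)$ and $c(1)$ contain $e$.

A *chain of length* $m\le n$ consists of correct colourings $c_i:[0,1]\to A_i$ for $i\le m$, and continuous maps $f_i:[0,1]\to[0,1]$ for $i<m$, such that each $f_i$ fixes $0$ and $1$, and $c_i(x)\,S_i\,c_{i+1}(f_i(x))$ for all $x$.

**Lemma 1.** *$\varphi$ is satisfiable on $\mathbb R$ if and only if there is a chain of length $n$.*

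*Proof.* A sequence of continuous maps $X_0\to\dots\to X_n$, with a valuation on each space, interprets $\Sigma_i$ on $X_i$: the operator $\bigcirc$ passes to the next space. Truth is unchanged by restriction to open subsets $W_i\subseteq X_i$, each mapping into the next.

Suppose $\varphi$ holds at $x$ in a model on $\mathbb R$. Choose bounded open intervals $W_i\ni f^i(x)$ with $f(W_i)\subseteq W_{i+1}$, and identify each with $(1/3,2/3)$. Extend the maps continuously to $[0,1]$, fixing the endpoints. Extend the valuations, making $e$ true exactly at $0$ and $1$. Colouring each point by its true formulas gives a chain.

Conversely, a chain defines valuations, and by induction each colour is the set of true formulas. Take $x_0$ satisfying $\varphi'$. Its image at level $n$ is not an endpoint, so neither is its image at any earlier level. Place the $n+1$ intervals disjointly in $\mathbb R$, and extend the maps to one continuous map. Then $\varphi$ holds at $x_0$. ∎

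We next remove arbitrary sets from the problem. Put $k=\sum_i|A_i|$.

**Lemma 2.** *One can compute functions $h_i:\{0,1\}^k\to A_i$, in elementary time, with the following property. If there is a chain of length $n$, then there is one in which every $c_i$ is* tame*, meaning that*
$$c_i(x)=h_i\bigl(1_{F_1}(x),\dots,1_{F_k}(x)\bigr)$$
*for some $F_\sigma$ sets $F_1,\dots,F_k$, depending on $i$.*

*Proof.* Take a chain. Let $Q_i$ be a countable set containing $0$, $1$ and a dense subset of each colour class of $c_i$.

For $x\in Q_i$, put $B_i(x)=\{c_i(x)\}$. For $x\notin Q_i$, let $B_i(x)$ consist of the colours $a$ such that
$$x\in\overline{c_i^{-1}(a)},\quad\text{and $a$ and $c_i(x)$ contain the same formulas }\langle d\rangle\psi.\tag{1}$$

Any colouring $c'$ with $c'(x)\in B_i(x)$ for all $x$ is correct. Indeed, it agrees with $c_i$ on $Q_i$, and everywhere on the formulas $\langle d\rangle\psi$. Its colour classes have the same closures as before, and hence the same derived sets.

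The set $\{x:a\notin B_i(x)\}$ is $F_\sigma$. It is the union of the countable set $\{x\in Q_i:c_i(x)\neq a\}$ and the set where (1) fails, and the latter is a finite union of open and closed sets.

Define $P_0=B_0$ and
$$P_{i+1}(y)=\{b\in B_{i+1}(y):\ \forall x\in f_i^{-1}(y)\ \exists a\in P_i(x)\ \ a\,S_i\,b\}.$$
By induction, $c_i(x)\in P_i(x)$. Also,
$$\{y:b\notin P_{i+1}(y)\}=\{y:b\notin B_{i+1}(y)\}\ \cup\ f_i\Bigl(\bigcap_{a\,S_i\,b}\{x:a\notin P_i(x)\}\Bigr).$$
Continuous images of $F_\sigma$ subsets of $[0,1]$ are $F_\sigma$, so all these sets are $F_\sigma$.

Order each $A_i$. Put $c'_n(y)=\min P_n(y)$ and, going downwards,
$$c'_i(x)=\min\{a\in P_i(x):a\,S_i\,c'_{i+1}(f_i(x))\}.$$
These sets are nonempty, and the $c'_i$ form a chain with the original maps. Finally, $c'_i(x)$ is determined, by a rule independent of the chain, from membership of $x$ in the $F_\sigma$ sets
$$\{x:a\notin P_j(f_{j-1}\cdots f_i(x))\}\qquad(j\ge i,\ a\in A_j).$$
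Let $h_i$ be this rule, extended arbitrarily to a total function. ∎

## 3. Decidability

We use the following standard facts about labelled infinite binary trees.

1. A monadic second-order (MSO) sentence can be converted to an equivalent nondeterministic parity automaton, in elementary time if its quantifier alternation is bounded. Intersection and emptiness testing take elementary time [17, 21].
2. An alternating automaton with a Muller acceptance condition, possibly with moves that stay at a node, can be converted to an equivalent nondeterministic parity automaton in elementary time [15, 21, 22].

### 3.1 Codes

Order $\{0,1\}^*$ by the prefix relation. A *subdivision* is a family of closed intervals $I_u$, $u\in\{0,1\}^*$, with $I_\varepsilon=[0,1]$. Each $I_u$ is cut at an interior point into a left part $I_{u0}$ and a right part $I_{u1}$, and the cut points must be dense.

Let $E(u)$ consist of the two endpoints and the cut point of $I_u$. A point is *marked* if it lies in some $E(u)$. We note four elementary properties.

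- If $y\in E(u)\cap I_{u'}$ and $|u'|>|u|$, then $y$ is an endpoint of $I_{u'}$.
- The maximal length of an interval at depth $r$ tends to zero. So each branch $\beta$ determines a point $\lim\beta$.
- Any two subdivisions differ by an increasing homeomorphism of $[0,1]$.
- Any countable set is marked by some subdivision.

Use the label alphabet $\Delta_i=\{0,1\}^k\times A_i^3$. For an infinite sequence $\bar g$ of labels, put $H_i(\bar g)=h_i(b_1,\dots,b_k)$, where $b_j=1$ exactly when the $j$th bit equals $1$ only finitely often in $\bar g$. This value depends only on which labels occur infinitely often.

A $\Delta_i$-labelled tree $t$ *codes* a colouring $c$, relative to a subdivision, if each $t(u)$ lists the colours of the three points of $E(u)$, and $c(\lim\beta)=H_i(t|\beta)$ for every branch $\beta$.

A tame colouring has a code relative to every subdivision. To see this, write $F_j$ as an increasing union of closed sets $F_j^r$, $r\ge0$. Set the $j$th bit at $u$ to $1$ exactly when $I_u\cap F_j^r=\varnothing$, where $r$ counts the proper prefixes of $u$ whose $j$th bit is $1$. A branch then has finitely many such bits exactly when its limit lies in $F_j$.

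Let $\mathrm{Corr}_i$ be the set of trees that code a correct colouring into $A_i$. It does not depend on the subdivision. It is MSO-definable with bounded alternation, since one can quantify over branches and define their colours and the order of their limits.

**Proposition 3.** *For $i\le n$, one can compute a parity automaton for a language $L_i\subseteq\mathrm{Corr}_i$ such that:*

*(a) Every tree in $L_i$ codes the last colouring of a chain of length $i$.*

*(b) For every chain of length $i$ with tame colourings, there is a countable set $Z_i$ such that every code of $c_i$, relative to any subdivision marking $Z_i$, belongs to $L_i$.*

*The passage from $L_i$ to $L_{i+1}$ takes time bounded by a fixed elementary function of $|\varphi|$ and the size of the automaton.*

Take $L_0=\mathrm{Corr}_0$. Sections 3.2–3.4 give the induction step.

### 3.2 The game

Fix a nondeterministic parity automaton for $L_i$, with initial state $q_I$ and transitions $(q,g,q_0,q_1)$. Let $t\in\mathrm{Corr}_{i+1}$ code $c$ relative to $(I_u)$.

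Eve and Adam play on positions $(u,y,z,q)$ with $y,z\in E(u)$. Each position is also flagged *free* or *pinned*. Informally, Eve is building a piece of a map that runs from $y$ to $z$ inside $I_u$. The initial position is $(\varepsilon,0,1,q_I)$, free. At each turn Eve chooses one of four moves.

- **Split.** Eve chooses $x\in E(u)$ and a transition $(q,g,q_0,q_1)$. Adam chooses between $(u,y,x,q_0)$ and $(u,x,z,q_1)$. The flag is unchanged. At a pinned position we require $x=y=z$.
- **Descend**, at a free position. Eve replaces $u$ by some $u'>u$ with $y,z\in I_{u'}$.
- **Pin**, at a free position with $y=z$. The position becomes pinned.
- **Release**, at a pinned position. Eve names a child $u_1$ of $u$ with $y\in I_{u_1}$. Adam replaces $u$ by any $u'\ge u_1$ with $y\in I_{u'}$. The position becomes free.

The last two moves handle maps that oscillate infinitely often around $y$. Adam's choice of $u'$ tests that the oscillations can be made arbitrarily small.

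Eve wins a play if all three of the following hold.

- **(W1)** There are infinitely many splits, and their states satisfy the parity condition.
- **(W2)** Either $u$ changes infinitely often, or all positions from some time on are pinned. Let $p$ be the limit of the resulting branch in the first case, and the final pinned point in the second.
- **(W3)** $H_i(\bar g)\,S_i\,c(p)$, where $\bar g$ is the sequence of labels chosen at splits.

Let $L_{i+1}$ consist of the trees in $\mathrm{Corr}_{i+1}$ on which Eve has a winning strategy.

A position is a node together with finitely many data, since $y$ and $z$ can be stored as "left", "cut" or "right". Perform each move from $u$ to $u'$ one edge at a time, and declare that a player who never finishes such a move loses. The winner now depends only on which kinds of steps, together with the labels of $t$ read at them, occur infinitely often. In particular, $c(p)$ is given by $H_{i+1}$ in the first case of (W2), and is listed in $t(u)$ in the second.

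This is therefore the acceptance game of an alternating Muller automaton. Facts 1 and 2 give the required automaton for $L_{i+1}$ and the time bound.

### 3.3 From a strategy to a map: proof of (a)

Fix a winning strategy. Let Adam answer a release made after $r$ splits with the shallowest legal node of depth at least $r$.

For $v\in\{0,1\}^*$, let him answer the first $|v|$ splits by the letters of $v$. By (W1), another split follows. Denote its position by $(u_v,y_v,z_v,q_v)$, and Eve's chosen point and label by $x_v$ and $g_v$.

Let $(J_v)$ be the dyadic subdivision. By (W1), the tree $(g_v)$ belongs to $L_i$. Relative to $(J_v)$, it therefore codes the last colouring $c_i$ of a chain.

Define $f$ on dyadic rationals by fixing $0$ and $1$ and sending the midpoint of $J_v$ to $x_v$. The endpoints of $J_v$ are then sent to $y_v$ and $z_v$.

A branch $\beta$ determines a play, and thus a point $p$ as in (W2). We claim that, as $v$ runs along $\beta$,
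$$\sup\{|f(x)-p|:x\in J_v\text{ dyadic}\}\longrightarrow0.\tag{2}$$
If $u$ changes infinitely often, these values and $p$ lie in the shrinking intervals $I_{u_v}$. Otherwise, for all sufficiently long $v$ on $\beta$, the position at $v$ is pinned at $p$. In any continuation from there, Eve chooses only $p$ until the first release. After it she chooses points of an interval $I_{u'}\ni p$ with $|u'|\ge|v|$. This proves (2).

If $\lim\beta$ is dyadic, (2) gives $p=f(\lim\beta)$, so branches with the same limit give the same $p$. Hence $f$ extends continuously to $[0,1]$ with $f(\lim\beta)=p$. By (W3), $c_i(x)\,S_i\,c(f(x))$ for every $x$. Appending $f$ and $c$ to the chain proves (a).

### 3.4 From a map to a strategy: proof of (b)

Take a tame chain of length $i+1$, write $f=f_i$, and obtain $Z_i$ by induction. Put
$$Z_{i+1}=f\bigl(Z_i\cup(\mathbb Q\cap[0,1])\bigr).$$
Let $t$ code $c_{i+1}$ relative to a subdivision $(I_u)$ marking $Z_{i+1}$.

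**Subdividing the source.** Let $Y$ consist of $Z_i$, the rationals in $[0,1]$, and the endpoints of the components of all the sets $[0,1]\setminus f^{-1}E(u)$. This set is countable, and $f$ sends it to marked points. Fix an enumeration of $Y$.

We construct intervals $J_v$ and nodes $u(v)$ such that $f(J_v)\subseteq I_{u(v)}$ and the endpoints of $J_v$ map into $E(u(v))$. Start with $J_\varepsilon=[0,1]$. If $f$ is nonconstant on $J_v$, let $u(v)$ be the deepest node whose interval contains $f(J_v)$. If it is constant, let $u(v)$ be the node assigned to the parent of $v$. Thus $u(\varepsilon)=\varepsilon$, and $u(v)$ is nondecreasing along branches.

Call an interior point of $J_v$ *eligible* if its image lies in $E(u(v))$. An eligible point exists. This is clear in the constant case, and otherwise the cut point of $I_{u(v)}$ is interior to $f(J_v)$. Cut $J_v$ at the first eligible point of $Y$ if there is one, and at any eligible point otherwise. This preserves the stated conditions.

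We claim that every point of $Y$ becomes an endpoint of some $J_v$. First, no point of $Y$ remains eligible forever along a branch, since it has only finitely many predecessors in the enumeration.

Now suppose $x\in Y$ is interior to every $J_v$ along a branch. Since $f(x)$ is marked and $x$ does not remain eligible, $u(v)$ is eventually a constant $u$, and $f(x)\notin E(u)$. Let $(x^-,x^+)$ be the component of $x$ in $[0,1]\setminus f^{-1}E(u)$. Its closure lies in these $J_v$. Its endpoints belong to $Y$ and cannot remain eligible, so eventually $J_v=[x^-,x^+]$. Then $f(J_v)$ is nondegenerate and lies in $I_{u0}$ or $I_{u1}$. This contradicts the definition of $u(v)$ and proves the claim.

Thus $(J_v)$ is a subdivision marking $Z_i$. Choose a code of $c_i$ relative to it. By induction this code belongs to $L_i$. Fix an accepting run on it.

**Blocks.** A *block* is a maximal connected set of nodes $v$ on which $u(v)$ is constant. Consider a block with root $w$ and value $u$. An *exit* is a node outside the block whose parent is inside. Each exit $s$ is the root of another block, and $f$ is nonconstant on $J_s$.

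The *profile* of an exit $s$ records:

- the state of the run at $s$;
- the images of the two endpoints of $J_s$;
- the child of $u$ that is a prefix of $u(s)$;
- the set of transitions used at the nodes $v$ with $w\le v<s$.

There are finitely many profiles. Call an exit *rare* if only finitely many exits of its block share its profile. Each block has finitely many rare exits.

Call a node $v$ of the block *calm* if $f(J_v)$ contains only one point of $E(u)$ and no rare exit of the block extends $v$. By uniform continuity, all but finitely many nodes of the block are calm. Within the block, descendants of calm nodes are calm.

**The strategy.** Eve maintains a node $v$ such that the position consists of $u(v)$, the images of the endpoints of $J_v$, and the state at $v$.

If $v$ is calm and the position is free, she pins. She then splits, using the transition at $v$ and the image of the cut point of $J_v$. This is legal at a calm node, because all three images coincide. Let $v'$ be the child selected by Adam.

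- If $v'$ is in the same block, she continues from $v'$.
- If $v'$ is an exit and the position is free, she descends to $u(v')$ and continues from $v'$.
- If $v'$ is an exit and the position is pinned at $y$, she releases, naming the child in the profile of $v'$. Suppose Adam chooses $u'$. Infinitely many exits $s$ share this profile. Their images $f(J_s)$ have $y$ as an endpoint, lie on the named side of $y$, and have lengths tending to zero. She chooses one with $f(J_s)\subseteq I_{u'}$, descends to $u(s)$ if necessary, and continues from $s$.

In any resulting play, the successive block roots extend one another. If there are infinitely many, they determine a branch $\beta$. Otherwise the play eventually follows a branch $\beta$ inside its last block.

Between successive block roots, the play and the run use the same *set* of transitions, by the last item of the profile. Consequently, the same transitions occur infinitely often in the play and along $\beta$. This gives (W1) and $H_i(\bar g)=c_i(\lim\beta)$.

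If there are infinitely many blocks, $u$ changes infinitely often. Otherwise the play is eventually calm, and hence pinned. So (W2) holds, and in both cases $p=f(\lim\beta)$. The chain condition now gives (W3). This proves Proposition 3. ∎

### 3.5 The upper bound

By Lemmas 1 and 2 and Proposition 3, $\varphi$ is satisfiable on $\mathbb R$ exactly when $L_n\ne\varnothing$. Each of the $n$ steps costs a fixed number of exponentials. The total time is thus a tower of height $O(|\varphi|)$, and both logics belong to TOWER.

## 4. Forcing a map to sweep an interval

Graphs are finite and undirected, with parallel edges allowed but no loops. We regard a graph as a topological space whose points are its vertices and edges, and whose open sets are its subgraphs. Thus vertices are open, and the least neighbourhood of an edge consists of the edge and its two ends. Graph coverings are topological coverings, so paths lift uniquely.

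A *track* is a graph $G$ with two distinguished vertices $\mathsf{in},\mathsf{out}$ of degree one, whose respective edges $a,b$ are distinct. Its *inner part* is $G^\circ=G\setminus\{\mathsf{in},\mathsf{out},a,b\}$.

A *crossing* of $G$ is a continuous map $c:[p,q]\to G$ with $c(p)=a$, $c(q)=b$ and $c((p,q))\subseteq G^\circ$. We freely reverse the orientation of an interval to put $a$ on the left.

A *morphism* of tracks is a continuous map that sends vertices to vertices, and under which the preimages of $\mathsf{in}$ and $\mathsf{out}$ are exactly $\{\mathsf{in}\}$ and $\{\mathsf{out}\}$. It sends $a$ to $a$ and $b$ to $b$. An inner edge may be sent to a vertex. It may also be sent to $a$ or $b$, and is then called a *turning edge*.

A *tower* consists of tracks $G_0,\dots,G_n$ and morphisms
$$G_i\xrightarrow{\ \iota_i\ }\Lambda_i\xleftarrow{\ \lambda_i\ }G_{i+1}\qquad(i<n).$$
Put $R_i=\{(g,g'):\iota_i(g)=\lambda_i(g')\}$. Add a graph $G_{n+1}$ consisting of one edge $m$ joining $\mathsf{in}$ to $\mathsf{out}$. Let $R_n$ be the map $G_n\to G_{n+1}$ that fixes $\mathsf{in},\mathsf{out}$ and sends everything else to $m$.

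Use the elements of these graphs, and a further symbol $*$, as propositional variables. Let $\mathrm{Ax}(G)$ say that exactly one variable of $G\cup\{*\}$ holds, that $v\to\Box v$ for each vertex $v$, and that
$$e\to\Box(e\vee v\vee w)\wedge\Diamond v\wedge\Diamond w$$
for each edge $e$ with ends $v,w$. Put
$$\theta_i=\mathrm{Ax}(G_i)\wedge\Bigl((*\wedge\bigcirc *)\vee\bigvee_{(g,g')\in R_i}(g\wedge\bigcirc g')\Bigr)\qquad(i\le n),$$
$$\theta_{n+1}=\mathrm{Ax}(G_{n+1})\wedge(*\to\Diamond m).$$
The *formula of the tower* is
$$\chi=\Diamond\mathsf{in}\wedge\Diamond\mathsf{out}\wedge\bigwedge_{i\le n+1}\bigcirc^i\Box\theta_i.$$

**Lemma 4.** *If $\chi$ is satisfiable on $\mathbb R$, there are crossings $c_i$ of $G_i$ for $i\le n$, and continuous maps $g_i$ between their domains, such that $\iota_ic_i=\lambda_ic_{i+1}g_i$ for $i<n$.*

*Proof.* Let $\chi$ hold at $x$. Choose open intervals $W_i\ni f^i(x)$ on which $\theta_i$ holds, with $f(W_i)\subseteq W_{i+1}$. Each point of $W_i$ has a colour in $G_i\cup\{*\}$, and the colouring is continuous away from $*$. The map $f$ preserves and reflects each of the colours $\mathsf{in},\mathsf{out},*$.

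The interval $f^{n+1}(W_0)$ contains points coloured $\mathsf{in}$ and $\mathsf{out}$. These colour classes are open. So strictly between the two points there is a point coloured $m$ or $*$, and hence one coloured $m$.

Near that point, choose a compact interval $J\subseteq f^{n+1}(W_0)$ that avoids $*$ and has endpoints coloured $\mathsf{in}$ and $\mathsf{out}$. Some compact interval $J_0\subseteq W_0$ is mapped onto $J$ by $f^{n+1}$. Each $J_i=f^i(J_0)$ avoids $*$ and contains both colours $\mathsf{in}$ and $\mathsf{out}$.

In $J_n$, travel from an $\mathsf{in}$-point to an $\mathsf{out}$-point. The first $b$-point and the last $a$-point before it bound a crossing in the interior of $J_n$.

Suppose that $[p,q]$ is a crossing in the interior of $J_{i+1}$. Choose $t^-,t^+\in J_i$ with $f(t^-)<p$ and $f(t^+)>q$, and orient $J_i$ so that $t^-<t^+$. Put
$$q'=\inf\{t\in[t^-,t^+]:f(t)>q\},\qquad p'=\sup\{t\in[t^-,q']:f(t)<p\}.$$
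Then $f(p')=p$, $f(q')=q$ and $f([p',q'])=[p,q]$.

Points coloured $\mathsf{in}$ accumulate at $p$, necessarily from the left. The image of every neighbourhood of $p'$ contains an interval $(p-\epsilon,p]$, so such points also accumulate at $p'$. As $p'$ is not itself coloured $\mathsf{in}$, it is coloured $a$. Similarly, $q'$ is coloured $b$.

No point of $[p',q']$ is coloured $\mathsf{in}$ or $\mathsf{out}$. By $\mathrm{Ax}(G_i)$, no interior point is coloured $a$ or $b$. So $[p',q']$ is a crossing in the interior of $J_i$. Continue downwards, taking each $g_i$ to be a restriction of $f$. ∎

A *walk through* a track is a finite sequence
$$\mathsf{in},a,v_1,e_1,\dots,v_r,b,\mathsf{out},$$
where the $v_j,e_j$ are inner and each edge stands between its two ends.

A walk $w$ through $G_i$ *runs over* a walk $w'$ through $G_{i+1}$ if there is a map $\pi$ from positions of $w$ to positions of $w'$ such that:

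- $(w_j,w'_{\pi(j)})\in R_i$ for every $j$;
- vertex positions go to vertex positions;
- consecutive positions go to equal or consecutive positions.

In particular, $\pi$ preserves the first and last positions. When only one morphism $\iota$ is specified, we take $\lambda$ to be the identity.

**Lemma 5.** *If there are walks through $G_0,\dots,G_n$, each running over the next, then $\chi$ is satisfiable on $\mathbb R$.*

*Proof.* Use the sequence $\mathsf{in},m,\mathsf{out}$ at level $n+1$. Colour a copy of $[0,1]$ by each walk, using single points for edges and the remaining intervals for vertices.

Choose a representative point in each piece, taking $0$ and $1$ in the first and last pieces. Linear interpolation of $\pi$ gives continuous maps $g_i$, $i<n$, that respect $R_i$. Let $g_n$ collapse the segment from $a$ to $b$ to the $m$-point and be linear on the remaining two pieces.

At each level, now colour $[-1,1]$ as follows. Give $0$ the colour $*$. On the intervals $\pm[2^{-j-1},2^{-j}]$, place copies of the coloured unit interval, alternately reversed so that adjacent endpoint colours agree. Use the same orientations at all levels. The copies of $g_i$, together with $0\mapsto0$, give a continuous map to the next level.

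Place these $n+2$ intervals disjointly in $\mathbb R$. Use the identity on the last one and extend to a continuous map on $\mathbb R$. Let each coloured point satisfy only its colour. Then $\chi$ holds at the centre of the first interval. ∎

**Lemma 6 (sweeping).** *Let $\iota:K\to H$ be a morphism. Let $c'$ and $c:[p,q]\to H$ be crossings of $K$ and $H$ with $\iota c'=cg$, where $g$ is continuous. Let $C$ be a subgraph of $K^\circ$ such that $\iota|C$ extends to a covering $\widehat C\to H^\circ$. Suppose that each edge outside $C$ has at most one end in $C$, and that the edges with one such end are:*

- *one edge $e$ over $a$, which is a bridge separating $\mathsf{in}$ from $\mathsf{out}$, and whose end on the side of $\mathsf{out}$ is $s\in C$;*
- *some edges over $b$, all attached at $s'\in C$.*

*Then the lift of $c|(p,q)$ to $\widehat C$ that begins at $s$ stays in $C$ and ends at $s'$.*

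The words "begins" and "ends" make sense because $c|(p,q)$, and hence each lift, is constant near both ends.

*Proof.* Let $t_0$ be the last time at which $c'=e$. Just afterwards, $c'=s$. Let $t_1$ be the first later time at which $c'$ is outside the open set $C$. Then $c'(t_1)$ is an edge over $b$, and $c'=s'$ just before $t_1$.

It follows that $g(t_0)=p$, that $g(t_1)=q$, and that $g$ maps $(t_0,t_1)$ onto $(p,q)$. Let $\hat c$ be the stated lift. On $(t_0,t_1)$, both $\hat cg$ and $c'$ lift $cg$, and they agree near $t_0$. So they are equal, which proves both claims. ∎

## 5. Proof of Theorem B

We construct finite frames that refute a valid formula but validate every valid formula with few variables. This general method goes back to [13].

Fix a prime $p$. Let $H$ have inner vertices $0,1$, joined by edges $x_i$ for $i\in\mathbb Z_p$, with $a$ and $b$ attached at $0$. Let $C$ be the connected covering of $H^\circ$ with vertices $\{0,1\}\times\mathbb Z_p$, in which the edges over $x_i$ join $(0,s)$ to $(1,s+i)$.

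Form a track $K$ from three copies $C^1,C^2,C^3$ of $C$:

- attach $a$ at $(0,0)^1$;
- join $(0,0)^1$ to $(0,0)^2$ by a turning edge over $b$;
- join $(0,0)^2$ to $(0,0)^3$ by a turning edge over $a$;
- attach $b$ at $(0,1)^3$.

Let $\chi_p$ be the formula of the tower $G_0=K$, $G_1=H$, given by the projection $\iota:K\to H$ and the identity on $H$.

**The formula $\neg\chi_p$ is valid on $\mathbb R$.** Otherwise, apply Lemma 4, and then Lemma 6 to $C^1$ and $C^3$. The lift of the crossing of $H$ that begins at $(0,0)$ would end at both $(0,0)$ and $(0,1)$.

**A finite frame satisfying $\chi_p$.** Let $F_p$ be the disjoint union of the three levels $G_i\cup\{*\}$, $i=0,1,2$. Interpret $\langle d\rangle$ by the following relation: a vertex sees itself, an edge sees its two ends, and $*$ sees every other point of its level.

Interpret $\bigcirc$ by $\iota$ on the first level, by $R_1$ on the second, and by the identity on the third, always sending $*$ to $*$. If each point satisfies just its own name, then $\chi_p$ holds at the first $*$.

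**Every $\psi\in\mathsf L_d(\mathbb R)$ with at most $r$ variables is valid on $F_p$ when $p>2^r$.** Take a valuation of these variables. Two distinct edges $x_i,x_j$ of $H$ satisfy the same variables. They also have the same successors and the same image. Identifying them to one edge $x$ therefore gives a track $H'$ and a quotient model $F'$ in which truth is preserved.

Choose a closed walk in $C$ at $(0,0)$ that uses every edge, and project it to $H'$. Append $\ell$ round trips $0,x,1,x,0$, where $\ell(i-j)\equiv1\pmod p$. The resulting closed walk has two lifts starting at $(0,0)$:

- one ending at $(0,0)$, in which each added trip goes and returns by $x_i$;
- one ending at $(0,1)$, in which each added trip goes by $x_i$ and returns by $x_j$.

Follow the first lift in $C^1$, follow it backwards in $C^2$, and follow the second lift in $C^3$. Adding the turning edges and the outer ends gives a walk through $K$ that runs over a walk through $H'$. Both walks visit every element of their tracks.

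Apply the construction of Lemma 5. The interiors of its three intervals form an open set mapped into itself. The colouring maps this set onto $F'$ and commutes with the dynamics. Moreover, the colours accumulating at a point are exactly those seen by its colour.

Pull back the valuation from $F'$. By induction on formulas, the colouring preserves truth. Since $\psi$ is valid on $\mathbb R$, it holds throughout $F'$, and hence throughout $F_p$.

Finally, validity on $F_p$ is preserved by modus ponens, substitution and necessitation. So valid axioms with at most $r$ variables each cannot derive $\neg\chi_p$ when $p>2^r$. As $\neg\chi_p\in\mathsf L_c(\mathbb R)\subseteq\mathsf L_d(\mathbb R)$, this proves Theorem B for both logics. ∎

## 6. The lower bounds

### 6.1 Machines

Use the tape alphabet $\Gamma=\{0,1\}^2$, with blank symbol $00$. For $L\ge2$, a *configuration* is a pair $(h,\tau)\in\mathbb Z_L\times\Gamma^{\mathbb Z_L}$, giving a head position and a circular tape. The initial configuration $\kappa_0$ has $h=0$ and a blank tape.

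The *instructions* are: do nothing; move left; move right; test $h=0$; test $h\ne0$; and $[\sigma\to\sigma']$, which requires $\tau(h)=\sigma$ and replaces that symbol by $\sigma'$. Each is a partial injection on configurations.

Let $\Lambda$ be the track with inner vertices $0,1$, one edge between them for each instruction, and $a,b$ attached at $0$. Let $\Lambda[L]$ have inner vertices $(j,\kappa)$, an edge over $\omega$ joining $(0,\kappa)$ to $(1,\omega\kappa)$ whenever $\omega\kappa$ is defined, and $a,b$ attached at $(0,\kappa_0)$.

A *machine* is a track $M$ with a morphism $\lambda:M\to\Lambda$ that sends each inner edge to an inner edge, and its two ends to $0$ and $1$. Its *configuration graph* is the fibre product
$$M[L]=M\times_\Lambda\Lambda[L].$$
A crossing of $M$, or a walk through $M$, is *$L$-valid* if it lifts to $M[L]$. Equivalently, its image in $\Lambda$ lifts to $\Lambda[L]$.

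A *program* is a finite directed graph labelled by instructions. We make it the inner part of a machine by replacing each instruction $p\xrightarrow{\omega}q$ with two edges through a new vertex, labelled $\omega$ and "do nothing". Old vertices lie over $0$ and new ones over $1$. This does not change which old configurations are connected.

Walks may execute instructions backwards. To control this, we use an observation from symmetric computation [12]:

> **(D)** For a deterministic program, each component of the undirected configuration graph contains at most one halting configuration. If it contains one, every configuration in the component runs to it.

This holds because a step in either direction preserves the eventual halting configuration, if there is one.

### 6.2 Checking a computation one cell at a time

For $y\in\mathbb Z_L$, let instructions act on pairs $(h,\sigma)\in\mathbb Z_L\times\Gamma$, recording the head position and the content of cell $y$ only. They act as before, except that every rewriting instruction acts as the identity when $h\ne y$.

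These partial injections define a graph $C_y$ over $\Lambda^\circ$, just as in the definition of $\Lambda[L]$. Extending them to permutations embeds $C_y$ in a covering of $\Lambda^\circ$. Let $s_y\in C_y$ be the vertex over $0$ with head position $0$ and blank content.

Let $D_y$ be a copy of $\Lambda^\circ$, and let $r_y$ be its vertex $0$. Form a track $K_L$ from all the $C_y$ and $D_y$:

- attach $a$ at $s_0$ and $b$ at $s_{L-1}$;
- join each $s_y$ to $r_y$ by a turning edge over $b$;
- for $0\le y<L-1$, join $r_y$ to $s_{y+1}$ by a turning edge over $a$.

Let $\iota:K_L\to\Lambda$ be the projection.

**Lemma 7.**

*(a) If $c'$ and $c$ are crossings of $K_L$ and $\Lambda$, and $\iota c'=cg$ with $g$ continuous, then $c$ is $L$-valid.*

*(b) For every $L$-valid walk through $\Lambda$, some walk through $K_L$ runs over it.*

*Proof.* (a) By Lemma 6, the interior of $c$ lifts to every $C_y$, beginning and ending at $s_y$. Together these lifts give a path in the fibre product of the $C_y$ over $\Lambda^\circ$.

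The map $(h,\tau)\mapsto(h,\tau(y))_{y\in\mathbb Z_L}$ identifies $\Lambda[L]^\circ$ with a union of components of this product. Indeed, an instruction or its inverse applies to a configuration exactly when it applies to all its projections, and it commutes with them. So our path lies in $\Lambda[L]^\circ$ and begins and ends at $(0,\kappa_0)$.

(b) For $y=0,\dots,L-2$, follow the walk forwards in $C_y$, turn at $b$, follow it backwards in $D_y$, and turn at $a$. Finally, follow it in $C_{L-1}$ and leave through $b$. ∎

The checker $K_L$ needs only $O(\log L)$ bits of memory. So a single machine can implement all the checkers $K_{2^N}$.

**Lemma 8.** *There is a machine $(U,\lambda)$ with a second morphism $\iota:U\to\Lambda$ such that, for every $N\ge2$:*

*(a) If $c'$ is an $N$-valid crossing of $U$, $c$ is a crossing of $\Lambda$, and $\iota c'=cg$ with $g$ continuous, then $c$ is $2^N$-valid.*

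*(b) For every $2^N$-valid walk through $\Lambda$, some $N$-valid walk through $U$ runs over it via $\iota$.*

*Proof.* Put $L=2^N$. An inner vertex of $K_L$ consists of one of finitely many control states and two registers $(y,h)\in\mathbb Z_L^2$. We take $h=0$ in $D_y$.

The inner edges are given by finitely many rules $(p,F,\ell,q)$, independent of $L$. Such a rule supplies an edge over $\ell\in\Lambda$ from $(p,x)$ to $(q,Fx)$ whenever $Fx$ is defined. Here $F$ is the identity, $h:=h\pm1$ or $y:=y+1$, followed by tests among
$$h=0,\qquad h\ne0,\qquad h=y,\qquad h\ne y,\qquad y\ne0.$$
In particular, $F$ is injective, and its image is the set where its tests succeed.

Represent the registers in binary on the two tracks of a tape of length $N$, with the tape head at cell $0$. Each $F$ is computed by a deterministic program independent of $N$. This program first tests that the tape head is at $0$, and then makes a fixed number of rounds of the tape. It reaches its final vertex, with the head at $0$ and result $Fx$, exactly when $Fx$ is defined. The final vertex has no outgoing instruction.

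Tests leave the tape unchanged, so distinct initial configurations halt in distinct configurations, even when a test fails. By (D), the only connections among configurations at the initial and final vertices are the intended ones, between $x$ and $Fx$.

To build $U$, replace each rule by three consecutive parts from $p$ to $q$:

1. the program for $F$;
2. a "do nothing" instruction, whose first edge we call the *reading edge*;
3. a program repeating the tests of $F$.

Let $\iota$ send the reading edge to $\ell$, everything before it to the vertex $\iota(p)$, and everything after it to $\iota(q)$. The repeated tests ensure that, coming backwards from $q$, one can reach the reading edge only with registers in the image of $F$.

Attach $a$ at the control state of the vertices $s_y$. At that state also attach a program for $y:=y+1$, sent by $\iota$ to the vertex $0$, and attach $b$ at its final vertex. In $U[N]$, both $a$ and $b$ require a blank tape. They therefore correspond to entry at $s_0$ and exit from $s_{L-1}$.

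In the component of $\mathsf{in}$ in $U[N]$, contract all inner edges other than reading edges. By the description of connections above, the result is exactly the component of $\mathsf{in}$ in $K_L$. The contraction is continuous and commutes with $\iota$.

Thus an $N$-valid crossing of $U$ gives a crossing of $K_L$ with the same image under $\iota$. Conversely, a walk through $K_L$ expands to a walk through $U[N]$, with $\iota$ constant on each inserted part. Both claims now follow from Lemma 7. ∎

### 6.3 Proofs of Theorems A and C

Put $N_1=2$ and $N_{i+1}=2^{N_i}$. Let $\mathcal T$ be a deterministic Turing machine with a binary alphabet and a one-way infinite tape.

Construct a deterministic program that simulates $\mathcal T$ on blank input. It gets stuck if a simulated right move wraps around to cell $0$. If $\mathcal T$ halts, the program erases the tape, returns the head to $0$, and enters a final vertex with no outgoing instruction. Attach $a$ at the initial vertex and $b$ at the final vertex, obtaining a machine $M$.

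By (D), $\mathsf{in}$ and $\mathsf{out}$ are connected in $M[L]$ exactly when $\mathcal T$ halts using at most $L$ cells.

For $n\ge2$, let $\zeta_n$ be the formula of the tower
$$G_0=K_2,\qquad G_1=\dots=G_{n-1}=U,\qquad G_n=M,$$
with consecutive levels linked by $\iota$ and $\lambda$ through $\Lambda$. Then
$$\zeta_n\text{ is satisfiable on }\mathbb R\iff\mathcal T\text{ halts using at most }N_n\text{ cells}.\tag{3}$$

For the forward direction, Lemma 4 supplies crossings $c_i$. By Lemma 7(a), $c_1$ is $N_1$-valid. By Lemma 8(a) and induction, each $c_i$ with $i\ge1$ is $N_i$-valid. So $\mathsf{in}$ and $\mathsf{out}$ are connected in $M[N_n]$.

Conversely, start with an $N_n$-valid walk through $M$. Apply Lemma 8(b) repeatedly, then Lemma 7(b), and finally Lemma 5.

**Completion of Theorem A.** The formula $\zeta_n$ uses only $\Diamond$ and $\bigcirc$, and can be computed in time polynomial in $n$ and $|\mathcal T|$. The problem on the right of (3), with $n$ in unary, is TOWER-hard, and TOWER is closed under complement [18]. So both logics are TOWER-hard. Section 3.5 gives the matching upper bound. ∎

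**Proof of Theorem C.** The formulas $\zeta_n$ differ only in the number of identical middle levels. That is, there are formulas $\alpha,\beta,\gamma$ in $\Diamond,\bigcirc$, independent of $n$, such that $\zeta_n$ is equivalent to
$$\alpha\wedge\bigwedge_{1\le i<n-1}\bigcirc^i\beta\wedge\bigcirc^{n-1}\gamma.$$
Here $\alpha=\Diamond\mathsf{in}\wedge\Diamond\mathsf{out}\wedge\Box\theta_0$, the formula $\beta$ describes a level $U$ followed by another $U$, and $\gamma$ describes the last three levels $U,M,G_{n+1}$.

With a new variable $r$, put
$$\zeta=\alpha\wedge\bigcirc\Bigl(r\wedge\neg\blacksquare r\wedge\blacksquare\bigl(r\to(\gamma\vee(\beta\wedge\bigcirc r))\bigr)\Bigr).$$

Suppose $\zeta$ holds at $x$. Then $r$ holds on a nonempty finite initial segment of the orbit of $f(x)$ and fails at the next point. So $\gamma$ holds at the last point of this segment. Before the first occurrence of $\gamma$ in the segment, $\beta$ holds. Hence some $\zeta_n$ holds at $x$.

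Conversely, suppose some $\zeta_n$ is satisfiable. Take the model constructed by Lemma 5 in the proof of (3). The orbit of the first centre passes through distinct centres $x_0,\dots,x_{n+1}$ and then stays fixed. Making $r$ true exactly at $x_1,\dots,x_{n-1}$ satisfies $\zeta$.

By (3), $\neg\zeta\in\mathsf{DTL}(\mathbb R)$ if and only if $\mathcal T$ does not halt. The formula $\zeta$ is computable from $\mathcal T$ and has no $\blacksquare$ in the scope of a spatial operator. Since non-halting is not recursively enumerable, Theorem C follows. ∎
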